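# The exact coding power of descending sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goh, Pauly and Valenti proved that finding a descending sequence in one ill-founded linear order uniformly computes exactly the limit computable functions. We determine the coding power of $n$ orders, for every $n$ and with no uniformity assumption: it is exactly $n$ Turing jumps. The same holds for bad sequences in quasi-orders. We also show that countably many $\Sigma^1_1$-presented linear orders do not solve closed choice on Baire space, even non-uniformly. Finally, we answer Questions 6.3–6.5 of their paper.

## 1. Introduction

$\mathsf{DS}$ is the problem of finding an infinite descending sequence in an ill-founded linear order. $\mathsf{BS}$ is the problem of finding a *bad* sequence ($x_i\not\le x_j$ for all $i<j$) in a quasi-order that has one, called a *non-wqo*.

We write $f^n$ for the $n$-fold parallel product, $\widehat f$ for the countable parallelization, and $*$ for the compositional product. The $n$-fold compositional product $\lim^{[n]}$ is equivalent to the map $Z\mapsto Z^{(n)}$. The degree $\mathrm{Det}(f)$ is the greatest Weihrauch degree of a single-valued map on Baire space below $f$.

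Besides Weihrauch reducibility $\le_W$ we use its non-uniform version. We write $f\le_c g$ if every $f$-instance $p$ computes a $g$-instance each of whose solutions, joined with $p$, computes a solution to $p$. A non-reduction for $\le_c$ is stronger than one for $\le_W$.

### Previous results

Goh, Pauly and Valenti [GPV1] proved:

- $\mathrm{Det}(\mathsf{DS})\equiv_W\lim$ (Theorem 4.16).
- $\mathsf{LPO}'\le_W\mathsf{DS}\times\lim$, so $\mathsf{DS}<_W\mathsf{DS}^2$ (Theorem 4.18).
- For $\boldsymbol\Sigma^1_1$-presented orders, $\mathsf{ATR}_2\not\le_W\boldsymbol\Sigma^1_1\text{-}\mathsf{DS}<_W\mathsf C_{\mathbb N^{\mathbb N}}$ (Theorem 5.22).

In [GPV2] they retracted their claim that $\mathsf{DS}\equiv_W\mathsf{BS}$ and proved $\mathsf{DS}<_W\mathsf{BS}$. They also proved that $\mathrm{Det}(\mathsf{BS})\equiv_W\lim$, and that König's lemma $\mathsf{KL}\equiv_W\mathsf{WKL}'$ is not Weihrauch reducible to $\mathsf{BS}$.

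Calvert, Franklin and Turetsky [CFT, Corollary 4.47] built an oracle that uniformly computes descending sequences in all computable ill-founded linear orders, but does not compute paths through all computable ill-founded trees. This implies $\mathsf C_{\mathbb N^{\mathbb N}}\not\le_c\widehat{\mathsf{DS}}$.

### New results

A *solution* of a family of non-wqos is a family $G$ consisting of one bad sequence for each. In a linear order, bad means descending. The family *encodes $X$ over $Z$* if $X\le_T Z\oplus G$ for every solution $G$. The Turing reduction may depend on $G$.

**Theorem A.** Let $n\ge1$ and let $Q_1,\dots,Q_n$ be $Z$-computable non-wqos. Then at least one of the following holds:

1. there is a $Z^{(n)}$-computable solution;
2. every set encoded over $Z$ is $Z^{(n-1)}$-computable.

Conversely, $\lim^{[n]}\le_W\mathsf{DS}^n$. Hence a set $X$ is encoded over $Z$ by some $n$-tuple of $Z$-computable ill-founded linear orders (or non-wqos) if and only if $X\le_T Z^{(n)}$.

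**Corollary B.** Let $F$ be $\mathsf{DS}$ or $\mathsf{BS}$, let $\le$ be $\le_W$ or $\le_c$, and let $n\ge1$.

1. $\lim^{[k]}\le F^n$ if and only if $k\le n$. In particular $F^n<F^{n+1}$.
2. $\mathsf{WKL}^{(k)}\le F^n$ if and only if $k<n$. In particular $\mathsf{KL}\not\le_c\mathsf{BS}$, but $\mathsf{KL}\le_W\mathsf{DS}^2$.
3. Let $\mathsf{Min}$ return the least element of a nonempty $\boldsymbol\Delta^1_1$-presented subset of $\mathbb N$. Then
$$\mathrm{Det}(F^n\times\mathsf{Min})\equiv_W{\lim}^{[n]}\times\mathsf{Min}.$$
This one integer of advice cannot be dropped for $n\ge2$, since $\mathrm{Det}(\mathsf{DS}^2)\not\le_W\lim^{[k]}$ for all $k$.

**Theorem C.** There is a computable ill-founded tree $T$ such that every uniformly $\Sigma^1_1$ sequence of ill-founded linear orders has a solution computing no path through $T$. Thus
$$\mathsf C_{\mathbb N^{\mathbb N}}\not\le_c\widehat{\boldsymbol\Sigma^1_1\text{-}\mathsf{DS}}.$$
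Moreover, $\mathsf{ATR}_2\not\le_W\widehat{\boldsymbol\Sigma^1_1\text{-}\mathsf{DS}}$.

This strengthens both [GPV1, Theorem 5.22] and the non-reduction that follows from [CFT].

As in [GPV1], $\boldsymbol\Gamma\text{-}\mathsf{DS}_{LQO}$ and $\boldsymbol\Gamma\text{-}\mathsf{BS}_{PO}$ are the restrictions of $\boldsymbol\Gamma\text{-}\mathsf{BS}$ to linear quasi-orders and to partial orders.

**Theorem D.**

1. $\mathsf{BS}\equiv_c\mathsf{DS}$ and $\mathsf{BS}\le_W\mathsf{DS}^5$. Also $\widehat{\mathsf{BS}}\equiv_W\widehat{\mathsf{DS}}$ and $\boldsymbol\Delta^1_1\text{-}\mathsf{BS}\equiv_W\boldsymbol\Delta^1_1\text{-}\mathsf{DS}$.
2. For every $k\ge1$,
$$\mathsf{DS}\times{\lim}^{[k]}\equiv_W\boldsymbol\Delta^0_{k+1}\text{-}\mathsf{DS}\equiv_W\boldsymbol\Sigma^0_k\text{-}\mathsf{DS}_{LQO}<_W\boldsymbol\Sigma^0_k\text{-}\mathsf{BS}_{PO}\equiv_W\boldsymbol\Sigma^0_k\text{-}\mathsf{BS}\equiv_W\boldsymbol\Delta^0_{k+1}\text{-}\mathsf{BS}.$$

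Part 1 restores [GPV1, Corollary 5.16], which the erratum left open. Part 2 answers Question 6.3 of [GPV1] positively and Question 6.4 negatively, and gives the comparison requested in Question 6.5.

## 2. Conventions and quoted facts

All orders have field contained in $\mathbb N$. See [BGP] for Weihrauch reducibility and [S] for hyperarithmetic theory. Besides textbook results, we use the following.

**(F1)** $\lim\le_W\mathsf{DS}$ [GPV1, Theorem 4.16].

**(F2)** For $F\in\{\mathsf{DS},\mathsf{BS}\}$ we have $\boldsymbol\Delta^0_{k+1}\text{-}F\equiv_W F*\lim^{[k]}$ and $\boldsymbol\Delta^1_1\text{-}F\equiv_W F*\mathsf{UC}_{\mathbb N^{\mathbb N}}$ [GPV1, Theorem 5.3 and Proposition 5.15]. The erratum does not affect these results. Also, $\mathsf{UC}_{\mathbb N^{\mathbb N}}$ lies above $\lim$ and is closed under $*$ [BGP].

**(F3)** $\mathsf{BS}\not\le_W\mathsf{DS}$, relative to any oracle. This is the relativization of [GPV2, Theorem 3.1], whose diagonalization uses only the continuity of the reduction. We need it only for the strict inequality in Theorem D(2).

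**(F4)** A computable linear order with a hyperarithmetic descending sequence supports no jump hierarchy (H. Friedman). No hyperarithmetic set separates the indices of such orders from the indices of computable well-orders (Goh). Both facts are quoted in the proof of [GPV1, Theorem 5.22]. We need them only for the statement about $\mathsf{ATR}_2$.

## 3. From bad sequences to descending sequences

**Lemma 1.** From a $Z$-computable non-wqo $Q$ one uniformly obtains a $Z$-computable linear order $L(Q)$ whose descending sequences are bad in $Q$. If $L(Q)$ is well-founded, then $Q$ has a $Z'$-computable bad sequence.

*Proof.* For $a\in Q$, let $\chi_a\in2^{\mathbb N}$ be the characteristic function of $\{i:i\le_Q a\}$. Then $\chi_a=\chi_b$ exactly when $a$ and $b$ are equivalent in $Q$.

Let $L(Q)$ consist of the numerically least member of each equivalence class, ordered by comparing the $\chi_a$ lexicographically. This order is $Z$-computable. If $a\le_Q b$, then $\chi_a\le\chi_b$ pointwise. So descending sequences of $L(Q)$ are bad in $Q$.

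Suppose $L(Q)$ is well-founded. By compactness, $Q$ has a bad sequence $(b_k)$ such that $\chi_{b_k}$ converges to some $R\in2^{\mathbb N}$. Badness gives $R(b_k)=0$ for every $k$.

There is a prefix $\tau$ of $R$ such that no $\chi_a$ extending $\tau$ is lexicographically above $R$. Otherwise we could choose a strictly decreasing sequence of $\chi_a$'s converging to $R$, contrary to well-foundedness. Hence, for $m\ge|\tau|$,
$$R(m)=1\iff (R{\upharpoonright}m)^\frown1\text{ is a prefix of some }\chi_a.$$
So $R\le_T Z'$.

Using $Z'$, successively choose $a_k\in Q$ with $R(a_k)=0$ and $a_j\not\le_Q a_k$ for all $j<k$. Each search succeeds, because $b_l$ qualifies for all large $l$. The sequence $(a_k)$ is bad. ∎

## 4. The dichotomy in Theorem A

Products of orders are ordered coordinatewise.

**Lemma 2.** Let $L_1,\dots,L_n$ be $Z$-computable ill-founded linear orders. Suppose $P=L_1\times\dots\times L_n$ has no $Z'$-computable bad sequence. Then every set $X$ that they encode over $Z$ is $Z$-computable.

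*Proof.* Regard a solution as a sequence in $P$ that strictly decreases in every coordinate. Call a finite sequence of this kind a *string*. The solutions form a nonempty closed set $S\subseteq P^{\mathbb N}$.

Let $I_i$ be the set of elements that begin an infinite descending sequence in $L_i$, and put $I=\prod_i I_i$. The set $I$ is nonempty, upward closed, and closed under coordinatewise minima. A string extends to a solution exactly when all its terms lie in $I$. Call such a string *extendible*.

The sets $\{G\in S:\Phi_e^{Z\oplus G}=X\}$, for $e\in\mathbb N$, cover $S$. By the Baire category theorem, one of them is dense among the solutions extending some extendible string $\sigma$. Fix this $e$ and $\sigma$. Then:

$(*)$ Every convergent computation $\Phi_e^{Z\oplus\tau}(k)$ with $\tau\sqsupseteq\sigma$ extendible has value $X(k)$, and for each $k$ there is such a computation.

For $a\in P$, define
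$$W_a=\{(k,v):\Phi_e^{Z\oplus\tau}(k)=v\text{ for some string }\tau\sqsupseteq\sigma\text{ with all terms}\ge a\}.$$
These sets are uniformly $Z$-c.e., and $a\le b$ implies $W_a\supseteq W_b$. By $(*)$, the union $\bigcup_{a\in I}W_a$ is the graph of $X$. Therefore
$$U=\{a\in P:W_a\text{ is the graph of a partial function}\}$$
contains $I$. The set $U$ is $\Pi^0_1(Z)$.

There is a finite $E\subseteq U$ such that every element of $U$ lies above an element of $E$. Otherwise $Z'$ could keep choosing an element of $U$ above none of its earlier choices, which would give a bad sequence.

Some $c\in E$ lies below all of $I$. If not, choose for each $c\in E$ some $a_c\in I$ with $c\not\le a_c$. The coordinatewise minimum of the $a_c$ belongs to $I\subseteq U$ and lies above no element of $E$, a contradiction.

For this $c$, the set $W_c$ contains the graph of $X$ and is the graph of a partial function. So it equals the graph of $X$, and $X\le_T Z$. ∎

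**Lemma 3.** Let $L_1,\dots,L_n$ be $Y$-computable linear orders. Suppose $L_1$ has no $Y$-computable descending sequence, and none of $L_2,\dots,L_n$ has a $Y'$-computable descending sequence. Then $\prod_i L_i$ has no $Y$-computable bad sequence.

*Proof.* Let $(y_k)$ be a $Y$-computable sequence in $L_i$, where $i\ge2$. Call $k$ a *peak* if $y_l<y_k$ for all $l>k$. The set of peaks is $Y'$-computable, and the terms at the peaks strictly descend. So there are finitely many peaks. Starting after the last one, we can $Y$-computably select a nondecreasing subsequence.

Given a $Y$-computable bad sequence in the product, apply this to coordinates $2,\dots,n$ in turn. The resulting subsequence is $Y$-computable, bad, and nondecreasing in those coordinates. Its first coordinate must therefore strictly descend, a contradiction. ∎

**Proof of the dichotomy.** We use induction on $n$, for all $Z$ simultaneously.

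*Case 1: for some $j\in\{1,2\}$, there are $j$ of the $Q_i$ with $Z^{(j)}$-computable bad sequences.*

If $j=n$, alternative 1 holds. Otherwise, apply the induction hypothesis over $Z^{(j)}$ to the other $n-j$ orders. If these have a $Z^{(n)}$-computable solution, so does the whole tuple. If not, every set they encode over $Z^{(j)}$ is computable in
$$(Z^{(j)})^{(n-j-1)}=Z^{(n-1)}.$$
Every set encoded by the whole tuple over $Z$ is encoded by these $n-j$ orders over $Z^{(j)}$. So alternative 2 holds.

*Case 2: otherwise.*

No $Q_i$ has a $Z'$-computable bad sequence. After renumbering, none of $Q_2,\dots,Q_n$ has a $Z''$-computable one. By Lemma 1, the orders $L(Q_i)$ are ill-founded and satisfy the hypothesis of Lemma 3 with $Y=Z'$. So their product has no $Z'$-computable bad sequence.

Every solution of $(L(Q_i))_i$ is a solution of $(Q_i)_i$. Hence every set encoded by $(Q_i)_i$ is encoded by $(L(Q_i))_i$, and is $Z$-computable by Lemma 2. Alternative 2 holds. ∎

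## 5. Removing a jump from a presentation

Part (a) below adapts the classical movable-marker technique for presenting linear orders with infinite blocks (see [D]). We also keep track of what is needed to decode a solution.

**Lemma 4.** The following hold uniformly in $Y$ and in an index for $Q$.

(a) For every $Y'$-computable ill-founded linear order $Q$, there is a $Y$-computable ill-founded linear order whose descending sequences, joined with $Y'$, compute descending sequences of $Q$.

(b) For every such $Q$, there is a $Y$-c.e. linear non-wqo whose bad sequences, joined with $Y$, compute descending sequences of $Q$.

(c) For every $Y'$-computable non-wqo $Q$, there is a $Y$-c.e. partial order that is a non-wqo and whose bad sequences, joined with $Y$, compute bad sequences of $Q$.

The decoding procedures are also uniform in the given sequence.

*Proof.* Adjoin a new least element $\ell_0$ to $Q$. It occurs in no infinite bad sequence. List the other elements $Y'$-computably, without repetition, as $\ell_1,\ell_2,\dots$.

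By the limit lemma, $Y$ computes at each stage $s$ a guess for $\ell_0,\dots,\ell_s$ and a guess $\le_s$ for their order, viewed as a relation on $\{0,\dots,s\}$. Each fixed initial part of the guess is eventually correct, and the part about $\ell_0$ alone is always correct.

In (a) and (b) we arrange that each $\le_s$ is linear with least element $0$. To do so, keep the longest initial part of the guess with this property, and extend it to such an order.

**Markers.** At the end of stage $s$ there are $s+1$ *live* markers, with indices $0,\dots,s$. At stage $s+1$, let $k\le s$ be greatest such that the guess about $\ell_0,\dots,\ell_k$ and their order is unchanged. The live markers of index at most $k$ *survive*, and the others are cancelled. We then create new markers with indices $k+1,\dots,s+1$, in that order.

Identify the markers with $0,1,2,\dots$ in order of creation. Among live markers, numerical order agrees with order of indices. Each index $j$ has exactly one *permanent* marker $m_j$, and $m_0<m_1<\cdots$. Once $m_j$ has been created, all live markers of smaller index are permanent, and the guess about $\ell_0,\dots,\ell_j$ and their order is correct.

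**(a)** We build a $Y$-computable linear order $K$ on all markers, keeping the live markers ordered according to $\le_s$. New markers are inserted as high as possible. That is, those whose least surviving upper bound is to be $v$ are placed immediately below $v$, in the prescribed order. Those with no surviving upper bound go on top.

For a marker $x$ that exists at stage $s$, let $b_s(x)$ be the $K$-largest live marker $\le_K x$. It exists because $m_0$ is always least.

If a new marker is inserted below $x$ at stage $s+1$, then it is inserted below a survivor $v\le_K x$. Consequently
$$b_{s+1}(x)\text{ is the }K\text{-largest survivor }\le_K b_s(x).\tag{1}$$
So either $b_{s+1}(x)=b_s(x)$, or $b_s(x)$ is cancelled and $b_{s+1}(x)$ is numerically smaller. At the stage when $x$ is created, $b_s(x)=x$. Hence $b_s(x)$ stabilizes at a permanent marker $m_{\pi(x)}$, and
$$m_{\pi(x)}\le x\quad\text{numerically}.\tag{2}$$

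The map $\pi$ is $Y'$-computable and satisfies $\pi(m_j)=j$. Also, $x\le_K y$ implies $\ell_{\pi(x)}\le_Q\ell_{\pi(y)}$. The permanent markers form a copy of $Q$, so $K$ is ill-founded.

Once $b_s(x)$ has stabilized, nothing more is inserted between $m_{\pi(x)}$ and $x$. So $x$ has finitely many predecessors in its $\pi$-fibre, and each fibre is well-ordered.

If $(x_i)$ descends in $K$, then $(\ell_{\pi(x_i)})$ is therefore nonincreasing and not eventually constant. Deleting repetitions gives a descending sequence in $Q$.

**(b)** Put $x\preceq y$ if $x\le_K y$, or if $b_s(x)=b_s(y)$ for some $s$. This relation is $Y$-c.e. By (1), an equality $b_s(x)=b_s(y)$ persists at later stages. Hence
$$x\preceq y\iff\ell_{\pi(x)}\le_Q\ell_{\pi(y)}.$$
So $\preceq$ is a linear non-wqo, and any bad sequence $(x_i)$ gives a descending sequence $(\ell_{\pi(x_i)})$. We must compute the latter from $Y$ and $(x_i)$.

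The numbers $\pi(x_0),\dots,\pi(x_j)$ are distinct, so one of them is at least $j$. By (2), $\max(x_0,\dots,x_j)\ge m_j$. Running the construction until this maximum has been created therefore reveals $m_j$ and $\ell_j$.

Finally, $\pi(x)$ is the $j\le x$ for which $m_j$ is $K$-largest subject to $m_j\le_K x$. So we can compute $\pi$ as well.

**(c)** For markers $x<y$, put $x\prec y$ if either

- $y$ is eventually cancelled, or
- at the end of the stage $s$ that creates $y$, the marker $x$ is live and $\operatorname{index}(x)\le_s\operatorname{index}(y)$.

This relation is $Y$-c.e. and is contained in the numerical order. A cancelled marker lies above all numerically smaller markers. The predecessors of $m_j$ are exactly the $m_i$ with $i<j$ and $\ell_i\le_Q\ell_j$. These two descriptions show that $\prec$ is transitive, so its reflexive closure is a partial order.

The order $Q$ has a bad sequence $(\ell_{j_i})$ with $j_0<j_1<\cdots$. The sequence $(m_{j_i})$ is then bad in the new order.

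Conversely, given a bad sequence in the new order, take a numerically increasing subsequence and delete its first term. Every remaining marker is permanent, since a cancelled one would lie above the deleted term. From each such $m_j$ we recover $\ell_j$ by reading the guess made when $m_j$ was created. These elements form a bad sequence in $Q$. ∎

**Completion of the proof of Theorem A.** A linear order with $\boldsymbol\Delta^0_{k+1}$-name $p$ is uniformly $p^{(k)}$-computable. Apply Lemma 4(a) successively with $Y=p^{(k-1)},\dots,p',p$. This gives a $p$-computable ill-founded order whose descending sequences, together with $p^{(k)}$, uniformly solve the original instance.

So $\boldsymbol\Delta^0_{k+1}\text{-}\mathsf{DS}\le_W\mathsf{DS}\times\lim^{[k]}$. Since $f\times g\le_W f*g$ always holds, (F2) gives
$$\mathsf{DS}*{\lim}^{[k]}\equiv_W\boldsymbol\Delta^0_{k+1}\text{-}\mathsf{DS}\equiv_W\mathsf{DS}\times{\lim}^{[k]}.\tag{3}$$

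By (F1) and (3), $\lim^{[k+1]}\le_W\mathsf{DS}\times\lim^{[k]}$. Induction gives $\lim^{[n]}\le_W\mathsf{DS}^n$. Thus some $n$-tuple of $Z$-computable ill-founded linear orders encodes $Z^{(n)}$ over $Z$. In either alternative of the dichotomy, every encoded set is $Z^{(n)}$-computable. ∎

Both exponents in the dichotomy are optimal. For the first, take $n$ orders encoding $Z^{(n)}$. For the second, take $n-1$ orders encoding $Z^{(n-1)}$, together with one that has no $Z$-hyperarithmetic descending sequence.

## 6. Proofs of Corollary B and Theorem D

**Proof of Corollary B.**

(1) This is immediate from Theorem A, since $\emptyset^{(n+1)}\not\le_T\emptyset^{(n)}$.

(2) If $k<n$, then $\mathsf{WKL}^{(k)}\le_W\lim^{[k+1]}\le_W\mathsf{DS}^n$.

If $k\ge n$, then $\mathsf{WKL}^{(k)}$ has a computable instance all of whose solutions have PA degree over $\emptyset^{(n)}$. These solutions compute $\emptyset^{(n)}$, and none of them is $\emptyset^{(n)}$-computable. A reduction to $\mathsf{BS}^n$ would violate both alternatives of Theorem A.

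(3) The problem $\lim^{[n]}\times\mathsf{Min}$ is equivalent to a single-valued map, and it reduces to $\mathsf{DS}^n\times\mathsf{Min}$.

Conversely, let $f\le_W\mathsf{BS}^n\times\mathsf{Min}$ be single-valued, and let $p\in\operatorname{dom}f$. The answer supplied by $\mathsf{Min}$ is one fixed integer, so Theorem A gives $f(p)\le_T p^{(n)}$.

We have $f(p)(k)=v$ exactly when the backward functional gives this value on some solution, and also exactly when it does so on all solutions. Hence $f(p)$ is uniformly $\Delta^1_1(p)$. So from $p$ we can compute a $\boldsymbol\Delta^1_1$-name for the nonempty set
$$\{e:\Phi_e^{p^{(n)}}=f(p)\}.$$
Its least element and $p^{(n)}$ together compute $f(p)$.

For the last claim, suppose exactly one of two linear orders $M_0,M_1$ is ill-founded. Find descending sequences in $M_0+M_1$ and in $M_1+M_0$. Exactly one of the two sequences enters its lower summand, and that summand is the ill-founded order. So deciding which order is ill-founded is a single-valued problem below $\mathsf{DS}^2$.

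On a suitable computable sequence of inputs, this problem decides the $\Delta^1_1$ set $\emptyset^{(\omega)}$. It therefore reduces to no $\lim^{[k]}$. ∎

**Proof of Theorem D(1).** Let $Q$ be a non-wqo. If $Q$ has a $Q'$-computable bad sequence, use (F1) to obtain an instance of $\mathsf{DS}$ that encodes $Q'$. Otherwise, use the order $L(Q)$, which is ill-founded by Lemma 1. This proves $\mathsf{BS}\le_c\mathsf{DS}$.

The statement "$Q$ has a $Q'$-computable bad sequence" is $\Sigma^0_4(Q)$. So $Q^{(4)}$ decides it, and finds such a sequence when there is one. In that case we call $\mathsf{DS}$ on a dummy instance, and otherwise we call it on $L(Q)$. By (3) and Theorem A,
$$\mathsf{BS}\le_W\mathsf{DS}*{\lim}^{[4]}\equiv_W\mathsf{DS}\times{\lim}^{[4]}\le_W\mathsf{DS}^5.$$

Parallelizing gives $\widehat{\mathsf{BS}}\le_W\widehat{\mathsf{DS}}$. By (F2),
$$\boldsymbol\Delta^1_1\text{-}\mathsf{BS}\le_W\mathsf{DS}*{\lim}^{[4]}*\mathsf{UC}_{\mathbb N^{\mathbb N}}\equiv_W\boldsymbol\Delta^1_1\text{-}\mathsf{DS}.$$
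The converses needed for the three equivalences are trivial. ∎

**Proof of Theorem D(2).** The first equivalence is (3).

Given a $\boldsymbol\Delta^0_{k+1}$-name $p$, apply Lemma 4(b) or 4(c) with $Y=p^{(k-1)}$. Rename each element $x$ as $\langle x,Y{\upharpoonright}x\rangle$, as in [GPV1, Proposition 4.6]. The resulting order is uniformly $\Sigma^0_k(p)$. Each of its bad sequences uniformly computes $Y$, and so can be decoded. This proves
$$\boldsymbol\Delta^0_{k+1}\text{-}\mathsf{DS}\le_W\boldsymbol\Sigma^0_k\text{-}\mathsf{DS}_{LQO},\qquad\boldsymbol\Delta^0_{k+1}\text{-}\mathsf{BS}\le_W\boldsymbol\Sigma^0_k\text{-}\mathsf{BS}_{PO}.$$

Conversely, the numerically least representatives of the classes of a $\Sigma^0_k(p)$ linear quasi-order form a $\Delta^0_{k+1}(p)$ linear order. The remaining reductions hold by inclusion of the classes of instances.

For strictness we use jump inversion, as in [BHK]. Suppose $\boldsymbol\Delta^0_{k+1}\text{-}\mathsf{BS}\le_W\boldsymbol\Delta^0_{k+1}\text{-}\mathsf{DS}$. By the uniform Friedberg jump inversion theorem, for each non-wqo $Q$ there is a set $H$ with
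$$H^{(k)}\equiv_T Q\oplus\emptyset^{(k)},$$
by reductions that do not depend on $Q$.

Then $H$ uniformly computes a $\boldsymbol\Delta^0_{k+1}$-name for $Q$. The assumed reduction produces an $H^{(k)}$-computable ill-founded linear order, and decodes its descending sequences using $H$. Both steps are uniformly computable from $Q\oplus\emptyset^{(k)}$. So $\mathsf{BS}\le_W\mathsf{DS}$ relative to $\emptyset^{(k)}$, contradicting (F3). ∎

## 7. Countably many analytic orders

A *separator* of disjoint sets $A,B\subseteq\mathbb N$ is a function in $2^{\mathbb N}$ that equals $1$ on $A$ and $0$ on $B$.

Lemma 5 follows the method of [CFT, Theorem 4.45 and Lemma 4.46]: fast-growing functions compute descending sequences, but can be chosen to avoid other tasks. We prove the form we need.

**Lemma 5.** Let $A,B$ be disjoint sets with no hyperarithmetic separator, and let $Y$ be hyperarithmetic. Every uniformly hyperarithmetic sequence $(K_n)$ of ill-founded linear orders has a solution $G$ such that $Y\oplus G$ computes no separator of $A,B$.

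*Proof.* We may assume that $Y$ computes $(K_n)$. Fix a solution $(d_n)$ and put $f(\langle n,k\rangle)=d_n(k)$.

If $g\ge f$ pointwise, then $Y\oplus g$ computes a solution $(e_n)$. Let $e_n(k)$ be the $K_n$-largest element that is numerically at most $g(\langle n,k\rangle)$ and, if $k>0$, lies strictly below $e_n(k-1)$. By induction, $d_n(k)$ is a candidate and $e_n(k)\ge_{K_n}d_n(k)$.

It remains to find $g\ge f$ such that $Y\oplus g$ computes no separator. We use Hechler conditions $(\sigma,h)\in\mathbb N^{<\mathbb N}\times\mathbb N^{\mathbb N}$. Write $\tau\sqsupseteq_h\sigma$ if $\tau$ extends $\sigma$ and $\tau(i)\ge h(i)$ for $|\sigma|\le i<|\tau|$. The condition $(\tau,h')$ extends $(\sigma,h)$ if $\tau\sqsupseteq_h\sigma$ and $h'\ge h$.

Start with $(\emptyset,f)$. Given a condition $(\sigma,h)$ and a functional $\Phi$, there are two cases.

Suppose that for some $k$ and some $h'\ge h$, no $\tau\sqsupseteq_{h'}\sigma$ makes $\Phi^{Y\oplus\tau}(k)$ converge to $0$ or $1$. Then pass to $(\sigma,h')$.

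Otherwise, consider the $\Pi^1_1$ relation
$$R(k,v)\iff\forall h'\ \exists\tau\sqsupseteq_{h'}\sigma\ \ \Phi^{Y\oplus\tau}(k)=v.$$
For each $k$, either $R(k,0)$ or $R(k,1)$ holds. If $h_0,h_1$ witnessed the two failures, then $\max(h,h_0,h_1)$ would put us in the first case.

By $\Pi^1_1$ selection, there is a hyperarithmetic $u\in2^{\mathbb N}$ with $R(k,u(k))$ for all $k$. Since $u$ is not a separator, it has the wrong value at some $k\in A\cup B$. Choose $\tau\sqsupseteq_h\sigma$ with $\Phi^{Y\oplus\tau}(k)=u(k)$, and pass to $(\tau,h)$.

In both cases $\Phi^{Y\oplus g}$ will not be a separator. Treat every $\Phi$ in turn, lengthening the stem at each step, and let $g$ be the union of the stems. ∎

Lemma 5 is false for $\Sigma^1_1$ orders. By [GPV1, Proposition 5.19], a single such order can force its solutions to compute a separator of any given disjoint pair of $\Pi^1_1$ sets.

The next lemma overcomes this when the target class is $\Pi^1_1$. It is an application of the first reflection theorem [K, 35.10], whose argument we include.

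**Lemma 6.** Let $(L_n)$ be a uniformly $\Sigma^1_1$ sequence of ill-founded linear orders, and let $\mathcal Q$ be a $\Pi^1_1$ class containing all its solutions. Then there is a uniformly hyperarithmetic sequence of linear orders $K_n\supseteq L_n$ all of whose solutions lie in $\mathcal Q$.

*Proof.* By $\Sigma^1_1$ separation, some hyperarithmetic set $E$ contains $\{(n,a,b):a<_{L_n}b\}$ and is disjoint from $\{(n,a,b):b<_{L_n}a\}$. For numbers $a<b$, put $a\prec_n b$ if $(n,a,b)\in E$, and put $b\prec_n a$ otherwise. The relation $\prec_n$ agrees with $<_{L_n}$ on $L_n$.

Call $V\subseteq\mathbb N^2$, with sections $V_n$, *safe* if

- each $\prec_n$ is transitive on $V_n$, and
- every $(g_n)$ in which each $g_n$ is a $\prec_n$-descending sequence in $V_n$ belongs to $\mathcal Q$.

The $\Sigma^1_1$ set $D=\{(n,a):a\in L_n\}$ is safe. It suffices to find a safe hyperarithmetic $V\supseteq D$, and to take $K_n=(V_n,\prec_n)$.

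Choose uniformly computable linear orders $M_x$ such that $M_x$ is well-ordered exactly when $x\notin D$. Put
$$V^x=D\cup\{y:M_x\text{ embeds into }M_y\}.$$
These sets are uniformly $\Sigma^1_1$. If $x\in D$, then $V^x=D$. If $x\notin D$, then $y\notin V^x$ exactly when $M_y$ embeds into a proper initial segment of $M_x$, so $V^x$ is hyperarithmetic.

Membership in $V$ occurs only in the hypotheses of the two safety conditions. Hence $\{x:V^x\text{ is safe}\}$ is $\Pi^1_1$, and it contains $D$.

If this set equals $D$, then $D$ is hyperarithmetic, and we take $V=D$. Otherwise it contains some $x\notin D$, and we take $V=V^x$. ∎

**Proposition 7.** Let $A,B,Y$ be as in Lemma 5. Let $\mathcal P$ be a $\Pi^1_1$ class each of whose members computes a separator of $A,B$. Then every uniformly $\Sigma^1_1$ sequence of ill-founded linear orders has a solution $G$ such that $Y\oplus G$ computes no member of $\mathcal P$.

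*Proof.* Otherwise, the $\Pi^1_1$ class
$$\mathcal Q=\{G:\exists e\ (\Phi_e^{Y\oplus G}\text{ is total and belongs to }\mathcal P)\}$$
contains all solutions. By Lemma 6, it contains all solutions of a uniformly hyperarithmetic sequence of ill-founded linear orders. This contradicts Lemma 5. ∎

**Proof of Theorem C.** Fix disjoint $\Pi^1_1$ sets $A,B$ with no hyperarithmetic separator. Their separators form a nonempty $\Sigma^1_1$ class. This class is the projection of $[T]$ for some computable tree $T$. Applying Proposition 7 with $\mathcal P=[T]$ and $Y=\emptyset$ proves the first assertion.

Recall that $\mathsf{ATR}_2$ takes a linear order and a starting set. It returns either a descending sequence or a jump hierarchy, with a bit saying which. If $\mathsf{ATR}_2\le_W\widehat{\boldsymbol\Sigma^1_1\text{-}\mathsf{DS}}$, then also $\widehat{\mathsf{ATR}_2}\le_W\widehat{\boldsymbol\Sigma^1_1\text{-}\mathsf{DS}}$.

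Let $Y$ be the arithmetical instance of $\widehat{\mathsf{ATR}_2}$ whose $e$-th entry is the computable linear order with index $e$, with empty starting set. Use a one-point order when $e$ is not such an index.

The class $\mathcal P$ of solutions to $Y$ is arithmetical. By (F4), the bits of any member of $\mathcal P$ separate a fixed pair of sets that has no hyperarithmetic separator.

Applied to $Y$, the reduction produces a sequence of ill-founded linear orders that is uniformly $\Sigma^1_1(Y)$, and hence uniformly $\Sigma^1_1$. Each of its solutions, joined with $Y$, computes a member of $\mathcal P$. This contradicts Proposition 7. ∎

## 8. Two remaining questions

The least $m$ with $\mathsf{BS}\le_W\mathsf{DS}^m$ lies between $2$ and $5$; we have not determined it. For $n\ge2$, Corollary B places $\mathrm{Det}(\mathsf{DS}^n)$ strictly above $\lim^{[n]}$ and at most at $\lim^{[n]}\times\mathsf{Min}$. We have not identified its exact Weihrauch degree.
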